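\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{\bf An elementary proof of the codegree threshold of $K_4^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_4^-$ be the $3$-graph with four vertices and three edges. Falgas-Ravry, Pikhurko, Vaughan and Volec proved that, for large $n$, a $K_4^-$-free $3$-graph on $n$ vertices has a pair of vertices lying in at most $(n+1)/4$ edges. This confirmed Nagle's conjecture that $K_4^-$ has codegree density $1/4$. Their argument rests on a large computer-generated flag algebra identity. We give a short proof by hand, in which the codegree density follows from the theorems of Ramsey and Mantel and an eigenvalue estimate. We also recover their stability theorem and their exact result in full, without hypergraph regularity or removal lemmas.\\
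\textbf{Mathematics classification codes:} 05C65; 05C35; 05D10; 05C20.
\end{abstract}

\section{Introduction}

Mantel's theorem says that a triangle-free graph on $m$ vertices has at most $m^2/4$ edges. Its nearest analogue for $3$-graphs asks how dense a $3$-graph can be when all its links are triangle-free. If density is measured by the number of edges, the answer is unknown. If it is measured by the minimum codegree, the answer was found by Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} with the help of a computer. This paper gives an elementary proof of their results.

\subsection{Notation}

Our $3$-graphs have vertex set $V=[n]=\{1,\dots,n\}$ and are identified with their edge sets. For a $3$-graph $G$, the \emph{link} $G_x$ is the graph on $V$ with edges $\{yz: xyz\in G\}$. The neighbourhood of $y$ in $G_x$ is $G_{xy}=\{z:xyz\in G\}$, and the \emph{minimum codegree} is $\delta_2(G)=\min_{x\ne y}|G_{xy}|$. The \emph{codegree threshold} $\ex_2(n,F)$ is the largest value of $\delta_2(G)$ among $n$-vertex $3$-graphs $G$ with no copy of $F$. The \emph{codegree density} is $\pi_2(F)=\lim_{n\to\infty}\ex_2(n,F)/n$. We use the following immediate facts about $K_4^-=\{123,124,134\}$ throughout.

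\begin{observation}\label{obs}
If $G$ is $K_4^-$-free, then all its links are triangle-free, and for each edge $xyz\in G$ the sets $G_{xy}$, $G_{xz}$ and $G_{yz}$ are pairwise disjoint.
\end{observation}

In a tournament $T$ we write $x\to y$ for an arc, $N_T^+(x)$ and $N_T^-(x)$ for the out- and in-neighbourhood of $x$, and $d^\pm(x,Y)=|N_T^\pm(x)\cap Y|$. For $f,g:V\to\mathbb R$ we put
\[\langle f,g\rangle=\frac1n\sum_{z\in V}f(z)g(z),\qquad \|f\|^2=\langle f,f\rangle.\]
Asymptotic notation refers to a sequence of $3$-graphs with $n\to\infty$. Error terms are uniform over the vertices and sets being quantified.

\subsection{Results}

The relevant examples are due to Erd\H{o}s and Hajnal~\cite{EH}.

\begin{construction}\label{con}
For a tournament $T$, let $C(T)$ be the $3$-graph formed by the vertex sets of the cyclic triangles of $T$.
\end{construction}

The link of $x$ in $C(T)$ is bipartite between $N_T^+(x)$ and $N_T^-(x)$, so $C(T)$ is $K_4^-$-free. For a uniformly random $T$, each codegree has distribution $\mathrm{Bin}(n-2,1/4)$. Chernoff's inequality and a union bound therefore give
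\begin{equation}\label{eq:lower}
\ex_2(n,K_4^-)\ge n/4-o(n).
\end{equation}
Nagle~\cite{Nagle} conjectured that this is asymptotically sharp. We reprove the three main theorems of~\cite{FPVV}, of which the first is his conjecture.

\begin{theorem}[Codegree density]\label{thm:density}
$\pi_2(K_4^-)=1/4$.
\end{theorem}

Call a tournament on $V$ \emph{$\eps$-quasirandom} if $\sum_{x\in V}|d^+(x,Y)-d^-(x,Y)|\le\eps n^2$ for all $Y\subseteq V$.

\begin{theorem}[Stability]\label{thm:stability}
If $G$ is $K_4^-$-free and $\delta_2(G)\ge n/4-o(n)$, then $|G\triangle C(T)|=o(n^3)$ for some $o(1)$-quasirandom tournament $T$ on $V$.
\end{theorem}

An $N\times N$ matrix $H$ with entries $\pm1$ is \emph{skew Hadamard} if $HH^{\top}=NI$ and $H+H^{\top}=2I$.

\begin{theorem}[Codegree threshold]\label{thm:exact}
The following hold for all sufficiently large $n$.
\begin{enumerate}[(1)]
\item $\ex_2(n,K_4^-)\le\lfloor (n+1)/4\rfloor$.
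\item Equality holds if $n\in\{4m+2,4m+3\}$ and a skew Hadamard matrix of order $4m+4$ exists.
\item If $n=4m+3$ and equality holds, then such a matrix exists, and all extremal $3$-graphs are of the form $C(T)$.
\end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{thm:density} is to study a few vertices that look alike. Ramsey's theorem supplies a set $X$ such that, for each $x\in X$, the sets $G_{xy}$ with $y\in X$ and $y>x$ lie in one nearly independent set $A_x$ of the link $G_x$. Those with $y<x$ lie in another such set $B_x$. Take $x<y$ in $X$. If few vertices of $G_{xy}$ lie in all four of $A_x,B_x,A_y,B_y$, then Mantel's theorem gives the bound $1/4$ directly. Otherwise it loses a factor of at most two. In that case, however, a typical such vertex $z$ provides two large disjoint sets $G_{xz}$ and $G_{yz}$ that almost avoid $(A_x\cup B_x)\cap(A_y\cup B_y)$, and this recovers the lost factor.

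\subsection{Background}

The general theory of codegree density was developed by Mubayi and Zhao~\cite{MZ}. Values known before~\cite{FPVV} include those of the Fano plane~\cite{Mubayi} and of $F_{3,2}$~\cite{FMPV}. The only earlier proof of Theorem~\ref{thm:density} that we know of is the one in~\cite{FPVV}. It uses an identity among the densities of the $8157$ $K_4^-$-free $3$-graphs on seven vertices, built from $905$ codegree inequalities and six large positive definite matrices. Stability is deduced there from the same identity and the induced hypergraph removal lemma.

There is a precedent for removing the computer from a problem about $K_4^-$. Glebov, Kr\'al' and Volec~\cite{GKV} showed by flag algebras that its uniform Tur\'an density is $1/4$. Reiher, R\"odl and Schacht~\cite{RRS} then gave a proof using hypergraph regularity and Ramsey's theorem. Like theirs, our argument treats the earlier and later neighbours of a vertex separately.

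Several other ingredients have earlier sources. Trotter and Winkler~\cite{TW} used Ramsey theory to show that a long sequence of events contains $E_i,E_j$ with $i<j$ and $\Pr(E_i\setminus E_j)\le1/4+o(1)$. This is essentially the case of our argument in which $A_x$ and $B_x$ are complementary. The link of a random vertex on a Ramsey-homogeneous set was used to study vanishing codegree density by Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY}; see also~\cite{DHJLL}. Lemma~\ref{lem:colour} is an instance of the low-rank approximation behind weak regularity for graphs~\cite{FK,LS}, and~\eqref{eq:average} is a standard step in proofs of de Finetti's theorem. Finally, Section~\ref{sec:hadamard}, the reduction of Theorem~\ref{thm:exact} to Theorem~\ref{thm:edges}, and the double count that ends Section~\ref{sec:exact} follow~\cite{FPVV}. We include proofs of all these ingredients. Apart from textbook facts, the only result we quote is a theorem of Reid and Brown, which translates between tournaments and Hadamard matrices.

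\subsection{Organization of the paper}

Section~\ref{sec:density} contains the whole proof of Theorem~\ref{thm:density}. Section~\ref{sec:stability} examines the case of equality and obtains Theorem~\ref{thm:stability}. Section~\ref{sec:hadamard} collects facts about tournaments, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. Two remarks follow in Section~\ref{sec:remarks}.

\section{Homogeneous sets and the codegree density of $K_4^-$}\label{sec:density}

\subsection{Homogeneous sets}

In a triangle-free graph each neighbourhood is independent. We first show that the union of the neighbourhoods of a few similar vertices is nearly independent.

\begin{lemma}\label{lem:colour}
For every $t\in\mathbb N$ there is $r(t)\in\mathbb N$ with the following property. The vertices of any $n$-vertex triangle-free graph can be coloured with $r(t)$ colours so that, for every monochromatic set $Y$ with $|Y|\le t$, the set $\bigcup_{y\in Y}N(y)$ spans at most $n^2/t$ edges.
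\end{lemma}

\begin{proof}
Put $\eps=t^{-3}$ and write $|\cdot|_2$ for the Euclidean norm. Let $M$ be the adjacency matrix and $a_y$ the indicator vector of $N(y)$. The squares of the eigenvalues of $M$ sum to at most $n^2$, so at most $4/\eps^2$ eigenvalues exceed $\eps n/2$ in absolute value. Let $P$ be the orthogonal projection onto the span of their eigenvectors.

The vectors $Pa_y$ lie in a ball of radius $\sqrt n$ and dimension at most $4/\eps^2$. Partition this ball into sets of diameter at most $\eps\sqrt n/2$, their number being bounded in terms of $\eps$ alone. Colour $y$ by the set containing $Pa_y$. If $y$ and $y'$ have the same colour, then $v=a_{y'}-a_y$ satisfies
\[|Mv|_2\le n|Pv|_2+\frac{\eps n}{2}|v|_2\le\eps n^{3/2}.\]
Triangle-freeness gives $a_y^\top Ma_y=0$, and hence $a_y^\top Ma_{y'}=a_y^\top Mv\le\eps n^2$. So at most $\eps n^2$ edges join $N(y)$ to $N(y')$. Now sum over $y,y'\in Y$.
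\end{proof}

\begin{definition}\label{def:hom}
A \emph{homogeneous $k$-set} in a $3$-graph $G$ is a set $X$ of $k$ vertices, together with sets $A_x,B_x\subseteq V$ for $x\in X$ and numbers $p_{ab},e_{ab}\in[0,1]$ for $a,b\in[3]$, such that, writing
\[V_x^1=A_x\setminus B_x,\qquad V_x^2=A_x\cap B_x,\qquad V_x^3=B_x\setminus A_x,\qquad U_x=A_x\cup B_x,\]
we have:
\begin{enumerate}[(i)]
\item $G_{xy}\subseteq A_x\cap B_y$ for all $x<y$ in $X$;
\item each of $A_x$ and $B_x$ spans at most $n^2/k$ edges of $G_x$, for all $x\in X$;
\item for all $x<y$ in $X$ and $a,b\in[3]$, the numbers $|V_x^a\cap V_y^b|/n$ and $|G_{xy}\cap V_x^a\cap V_y^b|/n$ are within $1/k$ of $p_{ab}$ and $e_{ab}$ respectively.
\end{enumerate}
\end{definition}

As an example, take a small transitive subtournament $X$ of a random tournament $T$, with arcs going from smaller to larger vertices. It is homogeneous in $C(T)$, with $A_x=N_T^-(x)$ and $B_x=N_T^+(x)$.

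\begin{lemma}\label{lem:hom}
For every $k\ge2$ there is $R(k)$ such that any $R(k)$ vertices of a $K_4^-$-free $3$-graph $G$ include a homogeneous $k$-set.
\end{lemma}

\begin{proof}
Choose $t\ge k$ large in terms of $k$, and then $R(k)$ large in terms of $t$. Let $\phi_x$ be the colouring of $G_x$ given by Lemma~\ref{lem:colour} with parameter $t$. Colour each pair $x<y$ of the given vertices by $(\phi_x(y),\phi_y(x))$. Ramsey's theorem yields a monochromatic $t$-set $X_0$. For $x\in X_0$ define
\[A_x=\bigcup_{y\in X_0,\ y>x}G_{xy},\qquad B_x=\bigcup_{y\in X_0,\ y<x}G_{xy}.\]
Then (i) holds. In each union the vertices $y$ all have the same colour under $\phi_x$, so (ii) holds too. Finally, colour each pair of $X_0$ by the eighteen numbers in (iii), rounded down to multiples of $1/k$. A second application of Ramsey's theorem gives the required $k$-set $X\subseteq X_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}\label{sec:setup}

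Consider a sequence of $K_4^-$-free $3$-graphs $G$, each with a homogeneous $k$-set $X$, where $k\to\infty$. By Lemma~\ref{lem:hom}, such sets exist whenever $k$ grows slowly enough with $n$. Pass to a subsequence on which $\delta_2(G)/n$ tends to a limit $c$ and all the $p_{ab}$ and $e_{ab}$ converge. From now on $p_{ab}$ and $e_{ab}$ denote the limits. Set
\[d=e_{12}+e_{13}+e_{23}+e_{22},\qquad q=\sum_{a,b\in[3]}p_{ab}.\]
By (i) and (iii), all $x<y$ in $X$ satisfy
\[|G_{xy}|=(d+o(1))n,\qquad |U_x\cap U_y|=(q+o(1))n.\]
In particular, $c\le d$ and $q\le1$.

We need one consequence of (iii): averages over large subsets of $X$ hardly depend on the subset. For non-empty $Y\subseteq X$ let
\[f_a^Y=\frac1{|Y|}\sum_{x\in Y}\one_{V_x^a},\qquad u^Y=f_1^Y+f_2^Y+f_3^Y=\frac1{|Y|}\sum_{x\in Y}\one_{U_x},\]
and omit the superscript when $Y=X$. If $|Y|,|Y'|\to\infty$, then $\langle f_a^Y,f_a^{Y'}\rangle=p_{aa}+o(1)$, since the diagonal terms are negligible. Expanding $\|f_a^Y-f_a\|^2$ gives
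\begin{equation}\label{eq:average}
\|f_a^Y-f_a\|=o(1)\quad\text{and so}\quad\|u^Y-u\|=o(1),\qquad\text{whenever }|Y|\to\infty.
\end{equation}
If $Y$ and $Y'$ are the first and second halves of $X$, then $\langle f_a^Y,f_b^{Y'}\rangle=p_{ab}+o(1)$. Hence
\begin{equation}\label{eq:gram}
\langle f_a,f_b\rangle=p_{ab}+o(1)\quad\text{and}\quad\|u\|^2=q+o(1).
\end{equation}
The theorem now follows from two inequalities.

\begin{claim}\label{cl:mantel}
$4d-2e_{22}\le q$.
\end{claim}

\begin{proof}
Let $X_1,X_2,X_3$ be consecutive blocks of $X$, each of size $t=\lfloor k/3\rfloor$. For $z\in V$ put
\[Y_z=\bigcup_{a=1}^3\{x\in X_a: z\in V_x^a\}.\]
Let $\Sigma$ be the sum over $z\in V$ of the number of edges of $G_z$ inside $Y_z$. A pair $x<y$ with $x\in X_a$ and $y\in X_b$ contributes $|G_{xy}\cap V_x^a\cap V_y^b|$ to $\Sigma$. Counting the pairs between blocks and the pairs inside $X_2$, we get
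\[\Sigma\ge t^2n\left(e_{12}+e_{13}+e_{23}+\tfrac12e_{22}-o(1)\right)=t^2n\left(d-\tfrac12e_{22}-o(1)\right).\]
On the other hand, Mantel's theorem, \eqref{eq:average} and~\eqref{eq:gram} give
\[\Sigma\le\frac14\sum_{z\in V}|Y_z|^2=\frac{t^2n}4\big\|f_1^{X_1}+f_2^{X_2}+f_3^{X_3}\big\|^2=\frac{t^2n}{4}(q+o(1)).\qedhere\]
\end{proof}

\begin{claim}\label{cl:space}
If $e_{22}>0$, then $q\le1-2c$.
\end{claim}

\begin{proof}
Take $x<y$ in $X$ and let $D=G_{xy}\cap V_x^2\cap V_y^2$, so that $|D|=(e_{22}+o(1))n$. For each $z\in D$ the sets $G_{xz}$ and $G_{yz}$ are disjoint. Thus at least $2\delta_2(G)|D|$ pairs $(z,w)\in D\times V$ satisfy $zw\in G_x\cup G_y$.

If $z\in D$ and $w\in U_x$, then the pair $zw$ lies inside $A_x$ or inside $B_x$. By (ii), only $o(n^2)$ such pairs are edges of $G_x$. The same holds for $y$. Therefore
\begin{equation}\label{eq:space}
\big|\{(z,w)\in D\times(V\setminus(U_x\cap U_y)):zw\in G_x\cup G_y\}\big|\ge(2c\,e_{22}-o(1))n^2.
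\end{equation}
The product set here has $(e_{22}(1-q)+o(1))n^2$ elements, so $2c\le1-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
If $e_{22}=0$, then Claim~\ref{cl:mantel} gives $4c\le4d\le q\le1$. If $e_{22}>0$, then the two claims and the bound $e_{22}\le d$ give
\begin{equation}\label{eq:chain}
2c\le2d\le4d-2e_{22}\le q\le1-2c.
\end{equation}
In both cases $c\le1/4$. Thus $\limsup\ex_2(n,K_4^-)/n\le1/4$, which matches~\eqref{eq:lower}.
\end{proof}

\section{Stability of Construction~\ref{con}}\label{sec:stability}

Throughout this section $G$ is $K_4^-$-free and $\delta_2(G)\ge n/4-o(n)$. We show that the vertices of a homogeneous set have nearly bipartite links, with nearly orthogonal bipartitions. We then assemble these bipartitions into a tournament.

\begin{proposition}\label{prop:signs}
Let $X$ be a homogeneous $k$-set in $G$, where $k\to\infty$. For $x\in X$, let $F_x$ be the function equal to $1$ on $V_x^1$ and to $-1$ elsewhere. Then:
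\begin{enumerate}[(a)]
\item for each $x\in X$, all but $o(n^2)$ edges $yz\in G_x$ satisfy $F_x(y)\ne F_x(z)$;
\item $\langle F_x,F_y\rangle=o(1)$ for all distinct $x,y\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence on which (a) and (b) hold. We may therefore use the setting of Section~\ref{sec:setup}, now with $c=1/4$.

\begin{claim}\label{cl:zero}
$e_{22}=0$.
\end{claim}

\begin{proof}
Suppose not. Then equality holds throughout~\eqref{eq:chain}, so $d=e_{22}=1/4$ and $q=1/2$. We shall find an edge whose three joint neighbourhoods almost fit into a set of size $2n/3$.

In the proof of Claim~\ref{cl:space} we now have $|G_{xy}\setminus D|=o(n)$, and~\eqref{eq:space} accounts for all but $o(n^2)$ elements of the product set. Hence all $x<y$ in $X$ satisfy
\begin{equation}\label{eq:cover}
\sum_{w\notin U_x\cap U_y}|G_{xy}\setminus(G_{xw}\cup G_{yw})|=o(n^2).
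\end{equation}
Choose $X'\subseteq X$ of size $10\,t\,r(t)$, where $t\to\infty$ so slowly that the left-hand sides of~\eqref{eq:cover}, summed over all pairs of $X'$, total at most $\gamma^2n^2$ for some positive $\gamma=o(1)$. Call $w$ \emph{typical} if it contributes at most $\gamma n$ to this total. All but at most $\gamma n$ vertices are typical. Put
\[v=u^{X'},\qquad Z=\{z:v(z)\ge9/10\},\qquad Z'=\{z:v(z)\ge1/2\}.\]
Since $0\le v\le1$ and $\|v\|^2=1/2+o(1)$, we have $|Z|\le2n/3$ for large $n$, and $|Z'|\ge n/4-o(n)$.

Fix a typical $w\notin Z$. We show that $Z'$ spans $o(n^2)$ edges of $G_w$. At least $t\,r(t)$ vertices $x\in X'$ satisfy $w\notin U_x$. By Lemma~\ref{lem:colour} applied to $G_w$, these include a $t$-set $Y$ for which $\bigcup_{x\in Y}G_{xw}$ spans at most $n^2/t$ edges of $G_w$. As $w$ is typical, this union contains all but at most $\gamma n$ vertices of
\[W=\bigcup_{x,y\in Y}G_{xy}.\]
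So $W$ spans $o(n^2)$ edges of $G_w$, and it remains to check that $|Z'\setminus W|=o(n)$.

If $z\notin W$, then $G_z$ has no edge inside $Y$. If $z\in W$, then by (i) its edges inside $Y$ use only the $t\,u^Y(z)$ vertices $x\in Y$ with $z\in U_x$. Mantel's theorem gives
\[\binom t2\delta_2(G)\le\frac{t^2}4\sum_{z\in W}u^Y(z)^2.\]
By~\eqref{eq:average}, it follows that $\sum_{z\in W}v(z)^2\ge n/2-o(n)$. Hence $\sum_{z\notin W}v(z)^2=o(n)$, and so $|Z'\setminus W|=o(n)$ as required.

Summing over $w$, we find only $o(n^3)$ edges $zz'w\in G$ with $z,z'\in Z'$ and $w\notin Z$. Thus, apart from $o(n^2)$ exceptional pairs, every pair $zz'$ in $Z'$ satisfies $|G_{zz'}\cap Z|\ge n/4-o(n)$. Since $Z\subseteq Z'$, the set $Z'$ spans $\Omega(n^3)$ edges of $G$, and one of these contains no exceptional pair. Observation~\ref{obs} applied to this edge gives $|Z|\ge3n/4-o(n)$, a contradiction.
\end{proof}

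Claim~\ref{cl:mantel} now gives $d=1/4$ and $q=1$. In particular $|V\setminus U_x|=o(n)$ for every $x\in X$. An edge of $G_x$ that meets $V_x^2$ lies inside $A_x$, lies inside $B_x$, or meets $V\setminus U_x$. So there are $o(n^2)$ such edges. Every vertex other than $x$ has degree at least $n/4-o(n)$ in $G_x$, whence $|V_x^2|=o(n)$. Thus $V_x^1\cup V_x^3$ misses only $o(n)$ vertices, and (a) follows from (ii).

It also follows that $e_{12}=e_{23}=0$, so $p_{13}\ge e_{13}=1/4$. By~\eqref{eq:gram},
\[\|f_1-f_3\|^2=\|f_1+f_3\|^2-4\langle f_1,f_3\rangle\le1-4p_{13}+o(1)\le o(1).\]
The function $F_x$ agrees with $\one_{V_x^1}-\one_{V_x^3}$ on all but $o(n)$ vertices. For $x<y$ in $X$ we therefore have
\[\langle F_x,F_y\rangle=p_{11}-p_{13}-p_{31}+p_{33}+o(1)=\|f_1-f_3\|^2+o(1)=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $k\to\infty$ with $R(k)=o(n)$. Using Lemma~\ref{lem:hom} repeatedly, cover all but $o(n)$ vertices of $G$ by disjoint homogeneous $k$-sets. Proposition~\ref{prop:signs} defines $F_x$ for each covered vertex $x$. Its error terms are uniform over these sets, since it applies to the worst set for each $n$. For uncovered $x$ put $F_x=\one_V$.

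If $X$ is one of these sets and $y\in V$, then for suitable signs $s_x=\pm1$, property (b) gives
\[\sum_{x\in X}|\langle F_x,F_y\rangle|=\Big\langle\sum_{x\in X}s_xF_x,F_y\Big\rangle\le\Big\|\sum_{x\in X}s_xF_x\Big\|=o(k).\]
Now let $x,y,z$ be independent uniformly random vertices. We have shown that
\begin{equation}\label{eq:orth}
\E|\langle F_x,F_y\rangle|=o(1).
\end{equation}
Consider the $\{0,1\}$-valued function
\[\chi(x,y,z)=\tfrac18\big(1-F_x(y)F_x(z)\big)\big(1-F_y(x)F_y(z)\big)\big(1-F_z(x)F_z(y)\big).\]
By (a), it equals $1$ on all but $o(n^3)$ edges of $G$, so $\E\chi\ge1/4-o(1)$. Put $\sigma_{xy}=F_x(y)F_y(x)$. Expanding the product, we obtain
\[2-o(1)\le8\,\E\chi=1-3\,\E\langle F_x,\one_V\rangle^2+3\,\E\big[\sigma_{xy}\langle F_x,F_y\rangle\big]-\E[\sigma_{xy}\sigma_{yz}\sigma_{zx}].\]
Together with~\eqref{eq:orth}, this forces $\sigma_{xy}\sigma_{yz}\sigma_{zx}=-1$ with probability $1-o(1)$. Fix $z_0$ such that $\sigma_{xy}\sigma_{yz_0}\sigma_{z_0x}=-1$ for all but $o(n^2)$ pairs $(x,y)$, and replace each $F_x$ by $\sigma_{xz_0}F_x$. This affects neither $\chi$ nor~\eqref{eq:orth}, and afterwards $F_x(y)=-F_y(x)$ for all but $o(n^2)$ pairs.

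Define $T$ by orienting each pair $x<y$ as $x\to y$ if $F_x(y)=1$, and as $y\to x$ otherwise. Let $J$ be the skew-symmetric matrix with $J_{xy}=1$ whenever $x\to y$. Then $J_{xy}=F_x(y)$ for all but $o(n^2)$ ordered pairs. If a triple has $\chi=1$ and contains no exceptional pair, then each of its vertices has one in-neighbour and one out-neighbour in it, so it is cyclic. Hence $|G\setminus C(T)|=o(n^3)$. We also have $|G|\ge n^3/24-o(n^3)$, while $|C(T)|\le n^3/24$ by Proposition~\ref{prop:count} below. So $|G\triangle C(T)|=o(n^3)$.

Finally, \eqref{eq:orth} remains true with the rows of $J$ in place of the $F_x$. Therefore $\operatorname{tr}\big((JJ^\top)^2\big)=o(n^4)$, and the largest singular value of $J$ is $o(n)$. For any $Y\subseteq V$ this gives
\[\sum_{x\in V}|d^+(x,Y)-d^-(x,Y)|\le\sqrt n\,|J\one_Y|_2=o(n^2).\qedhere\]
\end{proof}

\section{Doubly regular tournaments and Hadamard matrices}\label{sec:hadamard}

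A tournament on $n\ge3$ vertices is \emph{doubly regular} if all out-degrees equal $(n-1)/2$ and any two vertices have exactly $(n-3)/4$ common out-neighbours.

\begin{theorem}[Reid and Brown~\cite{RB}]\label{thm:RB}
A doubly regular tournament on $4m+3$ vertices exists if and only if a skew Hadamard matrix of order $4m+4$ exists.
\end{theorem}

The connection with codegrees comes from the classical count of cyclic triangles.

\begin{proposition}\label{prop:count}
Every tournament $T$ on $n\ge3$ vertices satisfies $3|C(T)|\le\frac{n+1}4\binom n2$. Moreover, $\delta_2(C(T))=(n+1)/4$ if and only if $T$ is doubly regular.
\end{proposition}

\begin{proof}
A transitive triple has exactly one vertex that dominates the other two. By convexity,
\[|C(T)|=\binom n3-\sum_{x}\binom{|N_T^+(x)|}2\le\binom n3-\frac{n(n-1)(n-3)}8=\frac{n+1}{12}\binom n2,\]
with equality exactly when all out-degrees are $(n-1)/2$. So $\delta_2(C(T))=(n+1)/4$ if and only if $T$ is regular and every codegree equals $(n+1)/4$. For an arc $x\to y$, the set $N_T^+(y)$ is the disjoint union of $C(T)_{xy}$ and $N_T^+(x)\cap N_T^+(y)$. The last condition is therefore equivalent to double regularity.
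\end{proof}

\section{The codegree threshold of $K_4^-$}\label{sec:exact}

As in~\cite{FPVV}, the exact result follows from a comparison of edge counts.

\begin{theorem}\label{thm:edges}
Suppose that $G$ is $K_4^-$-free, $\delta_2(G)\ge n/4-o(n)$ and $n$ is large. Then there is a tournament $S$ on $V$ such that either $G=C(S)$ or $|G|<|C(S)|$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n$ be large and let $G$ be $K_4^-$-free with $\delta_2(G)\ge(n+1)/4$. With $S$ as in Theorem~\ref{thm:edges},
\[\frac{n+1}4\binom n2\le\delta_2(G)\binom n2\le3|G|\le3|C(S)|\le\frac{n+1}4\binom n2.\]
Hence $\delta_2(G)=(n+1)/4$ and $G=C(S)$, and $S$ is doubly regular by Proposition~\ref{prop:count}. This proves (1) and, with Theorem~\ref{thm:RB}, also (3).

For (2), Theorem~\ref{thm:RB} and Proposition~\ref{prop:count} give a tournament $T$ on $4m+3$ vertices with $\delta_2(C(T))=m+1$. Deleting a vertex leaves $4m+2$ vertices and minimum codegree at least $m$.
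\end{proof}

\subsection{Proof of Theorem~\ref{thm:edges}}

Let $T$ be the tournament given by Theorem~\ref{thm:stability}. For $P,Q\subseteq V$, let $\vec e(P,Q)$ be the number of arcs of $T$ from $P$ to $Q$. The numbers $\vec e(P,Q)$ and $\vec e(Q,P)$ sum to $|P||Q|-|P\cap Q|$, and by quasirandomness they differ by $o(n^2)$. Thus
\begin{equation}\label{eq:qr}
\vec e(P,Q)=\tfrac12|P||Q|+o(n^2).
\end{equation}
Stability describes most links of $G$. We use~\eqref{eq:qr} to describe every link and then every joint neighbourhood, which will tell us how to define $S$.

\begin{claim}\label{cl:links}
For every $x\in V$ there is a partition $V=O_x\cup I_x$ into parts of size $n/2+o(n)$ such that $G_x$ differs in $o(n^2)$ pairs from the graph formed by the arcs of $T$ from $O_x$ to $I_x$.
\end{claim}

\begin{proof}
For $y\in V$ let $P_y=G_{xy}\cap N_T^+(y)$ and $Q_y=G_{xy}\cap N_T^-(y)$. An arc from $P_y$ to $Q_y$ forms a cyclic triangle with $y$, and this triple is not in $G$ because $G$ is $K_4^-$-free. Hence $\sum_y\vec e(P_y,Q_y)\le3|C(T)\setminus G|=o(n^3)$. By~\eqref{eq:qr} we get $\sum_y|P_y||Q_y|=o(n^3)$, and then Cauchy--Schwarz gives
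\[\sum_{y}\min(|P_y|,|Q_y|)=o(n^2).\]
Let $O_x=\{y:|P_y|\ge|Q_y|\}$ and $I_x=V\setminus O_x$. The last sum counts every edge of $G_x$ whose tail in $T$ is in $I_x$ or whose head is in $O_x$. So all but $o(n^2)$ edges of $G_x$ are arcs from $O_x$ to $I_x$. It follows that
\[n^2/8-o(n^2)\le|G_x|\le\vec e(O_x,I_x)+o(n^2)=\tfrac12|O_x||I_x|+o(n^2).\]
Since $|O_x||I_x|\le n^2/4$, both assertions follow.
\end{proof}

Say that $P$ is \emph{almost contained} in $Q$ if $|P\setminus Q|=o(n)$.

\begin{claim}\label{cl:pairs}
For all distinct $x,y\in V$, the set $G_{xy}$ is almost contained in $I_x\cap O_y$ or in $O_x\cap I_y$.
\end{claim}

\begin{proof}
The set $G_{xy}$ is independent in $G_x$. Claim~\ref{cl:links} and~\eqref{eq:qr} give $|G_{xy}\cap O_x||G_{xy}\cap I_x|=o(n^2)$. So $G_{xy}$ is almost contained in one of $O_x,I_x$, and likewise in one of $O_y,I_y$.

Suppose that it is almost contained in $O_x\cap O_y$. As both partitions are nearly balanced, $|I_x\cap I_y|=|O_x\cap O_y|+o(n)\ge n/4-o(n)$. By~\eqref{eq:qr} there are $\Omega(n^2)$ arcs $z\to w$ from $G_{xy}\cap O_x\cap O_y$ to $I_x\cap I_y$. By Claim~\ref{cl:links}, one of them is an edge of both $G_x$ and $G_y$. Then $xyz$, $xzw$ and $yzw$ form a copy of $K_4^-$, a contradiction. The case of $I_x\cap I_y$ is symmetric.
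\end{proof}

For large $n$, exactly one of the alternatives in Claim~\ref{cl:pairs} holds. Define the tournament $S$ by putting $x\to y$ when $G_{xy}$ is almost contained in $I_x\cap O_y$. From now on, arrows refer to $S$.

\begin{claim}\label{cl:bad}
$|G_{xy}\setminus C(S)_{xy}|=o(n)$ for all distinct $x,y\in V$.
\end{claim}

\begin{proof}
If $y\in O_x$ and $y\to x$, then $y$ has at least $n/4-o(n)$ neighbours in $O_x$ in the graph $G_x$. As $O_x$ spans $o(n^2)$ edges of $G_x$, there are $o(n)$ such $y$. In the same way, only $o(n)$ vertices $y\in I_x$ satisfy $x\to y$. So for every $x$, the sets $N_S^+(x)$ and $N_S^-(x)$ differ from $O_x$ and $I_x$ respectively in $o(n)$ vertices. For an arc $x\to y$, the set $C(S)_{xy}=N_S^-(x)\cap N_S^+(y)$ thus differs in $o(n)$ vertices from $I_x\cap O_y$, which almost contains $G_{xy}$.
\end{proof}

We finish with the double count from~\cite{FPVV}. Let $\mathcal B=G\setminus C(S)$ and $\mathcal M=C(S)\setminus G$. Take $xyz\in\mathcal B$, labelled so that $x\to y\to z$ and $x\to z$. By Claim~\ref{cl:bad}, there are at least $n/4-o(n)$ vertices $w\in C(S)_{xz}$, and each satisfies $z\to w\to x$. If $w\to y$ then $wyz$ is cyclic, and otherwise $wxy$ is cyclic. Together with $wxz$, this gives two triples of $C(S)$ inside $\{w,x,y,z\}$. Since $xyz\in G$, at least one of the two lies in $\mathcal M$.

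Thus each triple of $\mathcal B$ shares a pair with at least $n/4-o(n)$ triples of $\mathcal M$. By Claim~\ref{cl:bad}, each triple of $\mathcal M$ shares a pair with only $o(n)$ triples of $\mathcal B$. So $|\mathcal B|\le|\mathcal M|/2$ for large $n$. If $\mathcal M$ is empty, then so is $\mathcal B$, and $G=C(S)$. Otherwise $|C(S)|-|G|=|\mathcal M|-|\mathcal B|>0$. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{A local form of Theorem~\ref{thm:density}}

Section~\ref{sec:density} uses the codegree hypothesis only for pairs that meet $X$, and Lemma~\ref{lem:hom} finds $X$ inside any large enough set of vertices. The same proof therefore gives a stronger statement. For every $\eps>0$ there is a constant $K$, independent of $n$, such that a $K_4^-$-free $3$-graph has at most $K$ vertices $x$ with $|G_{xy}|\ge(1/4+\eps)n$ for all $y\ne x$.

\subsection{Small values of $n$}

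Our repeated use of Ramsey's theorem means that we obtain Theorem~\ref{thm:exact} only for very large $n$. Some restriction on $n$ is needed. The six-vertex $3$-graph of Frankl and F\"uredi~\cite{FF}, whose links are $5$-cycles, is $K_4^-$-free and has minimum codegree $2>7/4$.

\begin{question}
Is $\ex_2(n,K_4^-)\le(n+1)/4$ for every $n\ge7$?
\end{question}

\end{document}
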